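\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\centerline{\textbf{ON THE PETERSON CONJECTURE AT ODD PRIMES}}
\bigskip
\centerline{\textbf{SUR LA CONJECTURE DE PETERSON}}
\centerline{\textbf{EN CARACT\'ERISTIQUE IMPAIRE}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Consider $P_k=\F[x_1,\ldots,x_k]$, graded by polynomial degree, as a module over the Steenrod algebra. For $p=2$, the Peterson conjecture, proved by Wood, says that $P_k$ needs a generator in degree $n$ exactly when $n+k$ has at most $k$ non-zero binary digits. For odd $p$, we prove that the sharp bound on the number of non-zero base $p$ digits is $\lfloor 3k/2\rfloor$. We also give, for every $k$, an explicit condition on the digits of $n+k$ which is sufficient for the existence of a generator. It is necessary as well, unless these digits contain a triple $(a,a,a)$ or $(a,a+1,a+1)$ with $a\ne0$.

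\bigskip
\noindent{\bf R\'esum\'e.}
Pour $p$ impair, nous montrons que si $\F[x_1,\ldots,x_k]$ poss\`ede un ind\'ecomposable de degr\'e $n$ sur l'alg\`ebre de Steenrod, alors $n+k$ a au plus $\lfloor 3k/2\rfloor$ chiffres non nuls en base $p$. Cette borne est optimale. Nous donnons aussi une condition suffisante d'existence, qui est n\'ecessaire lorsque ces chiffres \'evitent deux motifs de longueur trois.

%======================================
\section{Introduction}\label{s1}

Fix a prime $p$ and grade $P_k=\F[x_1,\ldots,x_k]$ by polynomial degree. Up to a doubling of degrees, this is the cohomology of a product of $k$ copies of $\mathbb CP^\infty$. The algebra $\A$ of Steenrod reduced powers $\St^i$ acts on it, the total power $\St=\sum_i\St^i$ being the ring homomorphism with $\St(x_j)=x_j+x_j^p$. For $p=2$, read $Sq^i$ for $\St^i$.

If $T$ is an $\A$-module, the elements of $\A^+T=\sum_{i>0}\St^i(T)$ are said to be {\it hit}, and we write $QT=T/\A^+T$. The {\it hit problem} asks for a description of $QP_k$. Its first question is in which degrees $n$ the space $(QP_k)_n$ is non-zero.

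For $p=2$, the answer was conjectured by Peterson \cite{pe} and proved by Wood \cite{wo}: these are the degrees for which $n+k$ has at most $k$ non-zero binary digits. Much of the later work rests on this theorem. It selects the degrees to be examined in the calculations of Kameko \cite{ka} and Sum \cite{su}, and in the study of the degrees $(k-1)(2^d-1)$ by Ph\'uc and Sum \cite{ps}.

Much less is known for odd $p$. Write $N=n+k$ and let $\alpha_p$ denote the sum of the base $p$ digits. Wood's argument shows that $(QP_k)_n\ne0$ implies $\alpha_p((p-1)N)\leqslant k(p-1)$ (see Chen and Shen \cite{cs} and Pengelley and Williams \cite{pw}). This condition does not bound the number of non-zero digits of $N$, even for $k=1$. Crossley \cite{cr2} obtained the further restriction $\alpha_p(N)\leqslant k(k+1)(p-1)/2$. He also solved the case $k=2$ \cite{cr1,cr3}, where generators already occur for some $N$ with three non-zero digits. As far as we know, no sharp form of the Peterson conjecture has been available for odd $p$ and general $k$.

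Our answer is expressed by the following function. Write $N=\sum_{i\geqslant0}a_ip^i$ with $0\leqslant a_i<p$, and put $a_{-1}=0$. Read the digits in the order $a_0,a_1,\ldots$, keeping a counter which starts at $0$.
\begin{itemize}
\item If $a_i$ does not exceed the counter, the position $i$ is {\it free}, and the counter is reset to $0$. Otherwise the position is {\it active}.
\item An active position $i$ is {\it falling} if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $i-1$ is falling. Each falling position adds $1$ to the counter.
\end{itemize}
Let $\mu_p(N)$ be the number of active positions. We call $N$ {\it regular} if no triple $(a_i,a_{i+1},a_{i+2})$ has the form $(a,a,a)$ or $(a,a+1,a+1)$ with $a\ne0$.

\medskip\noindent
{\bf Main Theorem.} {\it Let $p$ be an odd prime, let $k\geqslant1$, $n\geqslant0$, and put $N=n+k$.

{\rm i)} If $(QP_k)_n\ne0$, then $N$ has at most $\lfloor 3k/2\rfloor$ non-zero digits in base $p$. This bound is attained for every $k$ and $p$.

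{\rm ii)} If $\mu_p(N)\leqslant k$, then $(QP_k)_n\ne0$.

{\rm iii)} If $N$ is regular, then $(QP_k)_n\ne0$ if and only if $\mu_p(N)\leqslant k$.}
\medskip

For $p=2$ no position is falling, so $\mu_2(N)\leqslant k$ is Peterson's condition. For $p=5$ and $N=4069$, the digits are $4,3,2,2,1,1$, and the fourth and sixth are free. Hence $(QP_k)_{4069-k}\neq 0$ exactly for $4\leqslant k\leqslant 4069$.

Among the integers below $p^m$, the proportion which are not regular is at most $2m/p^2$. We do not decide all of these. For every $N$ we prove a necessary condition $\mu_p^-(N)\leqslant k$, where $\mu^-_p$ differs from $\mu_p$ only in the treatment of repeated digits. Remark \ref{example} shows that the hypothesis in iii) cannot simply be omitted.

The linear independence arguments of \cite{su,ps} restrict a polynomial to all the rational hyperplanes. We use the same restrictions on ideals generated by products of linear forms, and keep track of the multiplicities of the factors. Such products also occur in the work of Hai \cite{ha} on the hit problem. The multiplicities are controlled by an identity for the top Dickson invariant, Lemma \ref{euler}.

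Section \ref{s2} contains the background on Steenrod operations and the elementary facts about digits. Main Theorem is proved in Section \ref{s3}, at the end of which we deduce Crossley's bound and his list of degrees in two variables.

%====================================
\section{Preliminaries}\label{s2}

From now on $p$ is odd. We begin with some standard facts from Milnor \cite{mi}, Dickson \cite{di} and Wood \cite{wo}.

The action of $\A$ extends by the Cartan formula to the Laurent polynomials in $x_1,\ldots,x_k$. Let $\St^R$, $R=(r_1,r_2,\ldots)$, be the Milnor basis and put $|R|=\sum r_i$. For indeterminates $t_i$,
\begin{equation}\label{milnor}
\sum_R t^R\,\St^R\ \text{ is the ring homomorphism }\ x_j\mapsto x_j+\sum_{i\geqslant1}t_ix_j^{p^i}.
\end{equation}

As in Singer \cite{si}, we use the residue. Let $\Res f$ be the coefficient of $(x_1\cdots x_k)^{-1}$ in a Laurent polynomial $f$. It vanishes on hit elements, because
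\begin{equation}\label{binom}
\binom{-1-i(p-1)}{i}=\pm\binom{pi}{i}\equiv0\pmod p\quad\text{for } i>0.
\end{equation}
Let $\chi$ be the conjugation of $\A$. Wood's $\chi$-trick says that $\St^R(f)g-f\,\chi(\St^R)(g)$ is hit. Hence
\begin{equation}\label{chi}
\Res\big(\St^R(f)\,g\big)=\Res\big(f\,\chi(\St^R)(g)\big).
\end{equation}

\begin{nota}
Let $W$ be the space of linear forms in $P_k$. A {\it line} is a one-dimensional subspace of $W$. The Moore determinant $L=\det(x_s^{p^{t-1}})_{1\leqslant s,t\leqslant k}$ is a product of linear forms, one from each line. The Dickson invariants $D_i$ are defined by
$$V(X):=\prod_{w\in W}(X+w)=D_0X+D_1X^p+\cdots+D_kX^{p^k}.$$
Thus $\deg D_i=p^k-p^i$, $D_k=1$ and $D_0=\pm L^{p-1}$.
\end{nota}

\begin{defn}
A {\it Thom module} in $k$ variables is an ideal $T=\theta P_k$, where $\theta$ is a product of non-zero linear forms, possibly empty. It is an $\A$-submodule of $P_k$. The {\it multiplicity} of a line in $T$ is the number of factors of $\theta$ lying in that line.

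We say that $T$ {\it has a generator at level} $N$ if $(QT)_{N-k}\ne0$. Equivalently, there is a non-zero linear map $z:T\to\F$, supported in degree $N-k$, with $z\circ\St=z$. We call $z$ an {\it invariant functional of level} $N$.
\end{defn}

The module $P_0=\F$ has a generator at level $0$ only. The tensor product of invariant functionals on $P_s$ and $P_r$ is an invariant functional on $P_{s+r}$, and the levels add.

\begin{nota}
Let $N=\sum a_ip^i$ be a positive integer, with $a_i=0$ for $i<0$. We write $v(N)$ for its $p$-adic valuation, and put $\rho_i=p^{-i-1}\sum_{h\leqslant i}a_hp^h$. Then $0\leqslant\rho_i<1$ and
\begin{gather}
p\rho_i=a_i+\rho_{i-1},\qquad \rho_{i-1}-\rho_i<1-1/p,\label{rho1}\\
p(\rho_i-\rho_{i-1})=(a_i-a_{i-1})+(\rho_{i-1}-\rho_{i-2}).\label{rho2}
\end{gather}
In particular, if $a_i\ne a_{i-1}$, then $\rho_i-\rho_{i-1}$ has the sign of $a_i-a_{i-1}$.
\end{nota}

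We need two ways of reading the digits of $N$.

\begin{defn}
Put $c_{-1}=\eps_{-1}=0$ and regard the position $-1$ as free. A position $i\geqslant0$ is {\it free} if $a_i\leqslant c_{i-1}$, and {\it active} otherwise. It is {\it falling} if it is active and $a_i<a_{i-1}+\eps_{i-1}$. Put $c_i=0$ if $i$ is free, $c_i=c_{i-1}+1$ if $i$ is falling, and $c_i=c_{i-1}$ otherwise. The number $\eps_i\in\{0,1\}$ is given by one of the following rules.

i) {\it Strict reading}: $\eps_i=1$ if and only if $i$ is falling.

ii) {\it Weak reading}: $\eps_i=1$ if and only if either $i$ is active and $a_i\leqslant a_{i-1}+\eps_{i-1}$, or $a_i=0$ and $c_{i-1}=p-1$.

The number of active positions in the strict reading is $\mu_p(N)$. In the weak reading we denote it by $\mu_p^-(N)$.
\end{defn}

In both readings a zero digit is free, and $c_i\leqslant a_i\leqslant p-1$. In the strict reading, induction gives $a_i+\eps_i\leqslant p-1$, and therefore
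\begin{equation}\label{strict}
c_i\leqslant a_i-1+\eps_i\leqslant p-2\quad\text{for every active } i.
\end{equation}

\begin{lem}\label{digits}\

{\rm i)} If $N$ is regular, then $\mu_p^-(N)=\mu_p(N)$.

{\rm ii)} Every $N$ has at most $\frac32\mu_p^-(N)$ non-zero digits.
\end{lem}

\begin{proof}
i) Suppose that the two readings have different falling positions, and let $i$ be the first position where they differ. The counters agree before $i$, so $i$ is active in both readings, and the two values of $\eps_{i-1}$ differ. Hence $a_i=a_{i-1}\ne0$, the position $i-1$ is not falling, and $\eps_{i-1}=1$ in the weak reading. It follows that $a_{i-1}=a_{i-2}+\eps_{i-2}$ in the weak reading. If $a_{i-2}=0$, this forces $c_{i-3}=p-1$, which contradicts \eqref{strict}. So the triple $(a_{i-2},a_{i-1},a_i)$ shows that $N$ is not regular.

ii) We use the weak reading. Let $b_1,\ldots,b_s$ be the non-zero digits at free positions, in order. Let $g_u$ be the length of the maximal run of active positions just before $b_u$. At least $b_u$ positions of this run are falling. We show by induction that
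$$\Pi_u:=\sum_{t\leqslant u}(g_t-2)\geqslant b_u-1\qquad(1\leqslant u\leqslant s).$$
If $g_u>b_u$, this follows from $\Pi_{u-1}\geqslant0$, where $\Pi_0=0$.

If $g_u=b_u$, every position of the run is falling. Its digits are then weakly decreasing, and the last one is at least $g_u$. The first position of the run follows a free position, so it can be falling only if the digit at that free position is strictly larger. Hence $u>1$ and $b_{u-1}>b_u$. Therefore $\Pi_u\geqslant (b_{u-1}-1)+(b_u-2)\geqslant b_u-1$.

Thus $2s\leqslant\sum g_t\leqslant\mu_p^-(N)$. The number of non-zero digits is $\mu_p^-(N)+s$.
\end{proof}

%====================================
\section{Proof of Main Theorem}\label{s3}

We first prove the necessary condition. It starts from the following identity.

\begin{lem}\label{euler}
Let $T$ be a Thom module in $k\geqslant1$ variables, let $N\geqslant 1$ and $q=p^{v(N)}$. Every element of $D_0^qT$ of degree $N-k$ is hit in $T$. More precisely, if $f\in T$ and $\deg(D_0^qf)=N-k$, then
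$$\frac Nq\,D_0^qf=\sum_{|R|=q}\chi(\St^R)(D^Rf),$$
where $R=(r_1,\ldots,r_k)$ and $D^R=D_1^{r_1}\cdots D_k^{r_k}$.
\end{lem}

\begin{proof}
In \eqref{milnor}, substitute $t_i=tD_i$ for $i\leqslant k$ and $t_i=0$ for $i>k$. Since $V(x_j)=0$, the resulting homomorphism sends $x_j$ to $(1-tD_0)x_j$. So, for a Laurent monomial $\xi$ of degree $-N$,
$$\sum_Rt^{|R|}D^R\,\St^R(\xi)=(1-tD_0)^{-N}\xi=(1-t^qD_0^q)^{-N/q}\xi.$$
Take the coefficient of $t^q$, multiply by $f$ and apply \eqref{chi}. We obtain
$$\Res\Big(\xi\sum_{|R|=q}\chi(\St^R)(D^Rf)\Big)=\Res\Big(\xi\cdot\frac NqD_0^qf\Big).$$
As $\xi$ varies, these residues give all the coefficients of two polynomials of degree $N-k$. This proves the identity. Finally, $N/q$ is prime to $p$ and $D^Rf\in T$.
\end{proof}

\begin{lem}\label{descent}
Let $T$ be a Thom module in $k\geqslant1$ variables with a generator at level $N$. Suppose its multiplicities lie between the integers $A$ and $B$. Then there is an integer $m$ with
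$$A<m\leqslant B+(p-1)p^{v(N)},$$
and a Thom module in $k-1$ variables with a generator at level $N-m$, whose multiplicities lie between $p(m-1)$ and $p\max\{B,m\}$.
\end{lem}

\begin{proof}
Let $z$ be an invariant functional of level $N$ on $T$, and put $q=p^{v(N)}$. Define $T_0=T$ and $T_{h+1}=\ell_hT_h$, where $\ell_h$ spans a line of least multiplicity in $T_h$. Stop when all the multiplicities equal $B+(p-1)q$. The last module lies in $D_0^qT$, so $z$ vanishes on it by Lemma \ref{euler}. Hence, for some $h$, the functional $z$ is non-zero on $T_h$ and zero on $T_{h+1}$.

Write $\ell=\ell_h$ and $T_h=\ell^{m-1}\theta P_k$, with $\theta$ prime to $\ell$. Then $A<m\leqslant B+(p-1)q$, and the multiplicities of $T_h$ lie between $m-1$ and $\max\{B,m\}$. Let $\bar\theta$ be the image of $\theta$ in $P_k/(\ell)\cong P_{k-1}$. Since $\St(\ell^{m-1})\equiv\ell^{m-1}$ modulo $\ell^m$, division by $\ell^{m-1}$ gives an $\A$-isomorphism
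$$T_h/T_{h+1}\cong\bar\theta P_{k-1}.$$
So $\bar\theta P_{k-1}$ has an invariant functional in degree $N-k-(m-1)$, that is, of level $N-m$. Each line of $W/\langle\ell\rangle$ is the image of exactly $p$ lines of $W$, which gives the bounds on the multiplicities.
\end{proof}

\begin{lem}\label{chain}
If $P_k$ has a generator at level $N$, then there are integers $0=S_0<S_1<\cdots<S_k=N$ such that, with $v_j=v(N-S_{j-1})$,
$$S_j\leqslant pS_{j-1}+(p-1)p^{v_j}+(p-1)\sum_{1\leqslant h<j}p^{\max\{v_h,\,h-1\}}\qquad(1\leqslant j\leqslant k).$$
\end{lem}

\begin{proof}
Apply Lemma \ref{descent} $k$ times, starting from $A_0=B_0=0$. We get positive integers $m_j$, with partial sums $S_j$ and total sum $N$, such that
$$A_{j-1}<m_j\leqslant B_{j-1}+(p-1)p^{v_j},\quad A_j=p(m_j-1),\quad B_j=p\max\{B_{j-1},m_j\}.$$
Then $B_j-A_j\leqslant p\max\{B_{j-1}-A_{j-1},1\}$, so $B_j-A_j\leqslant p^j$.

Put $E_j=B_j-(p-1)S_j$, so that $E_0=0$. If $m_j\geqslant B_{j-1}$, then $E_j-E_{j-1}=m_j-B_{j-1}\leqslant(p-1)p^{v_j}$. Otherwise $E_j-E_{j-1}=(p-1)(B_{j-1}-m_j)\leqslant(p-1)p^{j-1}$. The lemma now follows from $S_j\leqslant pS_{j-1}+E_{j-1}+(p-1)p^{v_j}$.
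\end{proof}

\begin{prop}\label{necessary}
If $k\geqslant 1$ and $P_k$ has a generator at level $N$, then $\mu_p^-(N)\leqslant k$.
\end{prop}

\begin{proof}
We use the weak reading. Suppose there are more than $k$ active positions $\lambda_1<\lambda_2<\cdots$. Take $S_j$ and $v_j$ from Lemma \ref{chain}, and put
$$U_i=p^i\big(\rho_{i-1}+a_{i-1}+\eps_{i-1}+pc_{i-1}+p\big).$$
We claim that
\begin{equation}\label{claim}
v_j\leqslant\lambda_j\quad\text{and}\quad S_j<U_{\lambda_j}\qquad(1\leqslant j\leqslant k).
\end{equation}

For an active position $i$, formula \eqref{rho1} gives $U_i=p^{i+1}(\rho_i+c_i)+w_ip^i$, where
$$w_i=\begin{cases}a_{i-1}+\eps_{i-1}-a_i,&\text{if $i$ is falling},\\ a_{i-1}+\eps_{i-1}-a_i+p,&\text{otherwise}.\end{cases}$$
We have $w_i\leqslant p$, with equality only if $a_i=a_{i-1}+\eps_{i-1}$. So \eqref{claim} implies
\begin{equation}\label{coarse}
S_j<p^{i+1}(\rho_i+c_i+1)\qquad\text{for } i=\lambda_j.
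\end{equation}
For $j=k$ this says that $\lfloor N/p^{i+1}\rfloor\leqslant c_i\leqslant p-1$. Then all the positions after $\lambda_k$ are free, a contradiction. It is therefore enough to prove \eqref{claim}.

For $j=1$ we have $v_1=\lambda_1$ and $S_1\leqslant(p-1)p^{\lambda_1}<U_{\lambda_1}$. Assume \eqref{claim} up to some $j<k$, and write $i=\lambda_j$, $i'=\lambda_{j+1}$, $v=v_{j+1}$. Since $\lambda_h\geqslant h-1$, Lemma \ref{chain} gives
\begin{equation}\label{step}
S_{j+1}\leqslant pS_j+(p-1)p^v+E,\qquad E:=(p-1)\sum_{h\leqslant j}p^{\lambda_h}<p^{i+1}.
\end{equation}
We shall use two observations.

(a) If $M>S_j$ and $M\equiv N\pmod{p^v}$, then $S_j\leqslant M-p^v$. Hence $S_{j+1}<pM+E$.

(b) If $v\geqslant i+1$, then $S_j=p^{i+1}(\rho_i+t)$ for an integer $t$ with $0\leqslant t\leqslant c_i$. This follows from \eqref{coarse}.

\smallskip
{\it Case 1: $i'=i+1$.} Here $c_i<a_{i+1}$. If $v\geqslant i+1$, then (b) shows that $v=i+1$, and \eqref{step} gives $S_{j+1}<p^{i+1}(p\rho_i+pc_i+p)$. If $v\leqslant i$, we apply (a) with $M=U_i$. In both cases $v\leqslant i'$ and
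$$S_{j+1}<p^{i+1}(p\rho_i+pc_i+p+\delta),\qquad\delta:=\max\{0,\ w_i-p+E/p^{i+1}\}<1.$$
Since $p\rho_i=a_i+\rho_{i-1}$, the inequality $S_{j+1}<U_{i+1}$ will follow from
\begin{equation}\label{need}
\rho_{i-1}-\rho_i+\delta\leqslant\eps_i.
\end{equation}

If $w_i<p$, then $\delta=0$. Now \eqref{need} is clear when $\eps_i=1$. When $\eps_i=0$, we have $a_i>a_{i-1}$, so $\rho_i>\rho_{i-1}$ and \eqref{need} holds again.

If $w_i=p$, then $a_i=a_{i-1}+\eps_{i-1}$ and $\eps_i=1$. So \eqref{need} holds whenever $\rho_i>\rho_{i-1}$. This is the case if $\eps_{i-1}=1$. By \eqref{rho2}, it is also the case if $\eps_{i-1}=0$ and $i-1$ is active, for then $a_i=a_{i-1}>a_{i-2}$. In the remaining case $a_i=a_{i-1}$ and $i-1$ is free. Then $E<(p-1)p^i+p^{i-1}$, and \eqref{rho1}, \eqref{rho2} give
$$\rho_{i-1}-\rho_i+\delta<\frac1p\Big(1-\frac1p\Big)+\Big(1-\frac1p+\frac1{p^2}\Big)=1.$$

\smallskip
{\it Case 2: $i'\geqslant i+2$.} The positions $i+1,\ldots,i'-1$ are free, and all but the first carry the digit $0$. Hence $c_{i'-1}=0$ and $p^{i+2}\rho_{i+1}=p^{i'}\rho_{i'-1}$.

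If $v\geqslant i+2$, then $t=a_{i+1}$ in (b), because $c_i\leqslant p-1$. So $S_j=p^{i'}\rho_{i'-1}$ and $v=i'$. By \eqref{step} and \eqref{rho1},
$$S_{j+1}/p^{i'}<a_{i'-1}+\rho_{i'-2}+p-1+1/p<a_{i'-1}+\rho_{i'-1}+p\leqslant U_{i'}/p^{i'}.$$

If $v\leqslant i+1$, we apply (a) with $M=p^{i+1}(\rho_i+c_i+1)$ and obtain
$$S_{j+1}<p^{i+2}(\rho_i+c_i+1+1/p)<p^{i'}\rho_{i'-1}+p^{i+2}(c_i+2).$$
The right side is at most $U_{i'}$ if $i'>i+2$ or $c_i\leqslant p-2$. If $i'=i+2$ and $c_i=p-1$, the same is true, since the weak reading then gives $a_{i+1}+\eps_{i+1}\geqslant1$. This completes the induction.
\end{proof}

We turn to the construction of generators. The next lemma uses the M\`ui invariants $V(x)$ of \cite{mu} to pass from Thom modules back to polynomial algebras.

\begin{lem}\label{trace}
Let $r,s\geqslant1$. Suppose that $P_s$ has a generator at level $S$, and that the Thom module $L^{(p-1)S}P_r$ has a generator at level $M$. Then $P_{s+r}$ has a generator at level $S+M$.
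\end{lem}

\begin{proof}
Write $P_{s+r}=P_s\otimes P_r$, where $x_1,\ldots,x_s$ are the variables of $P_s$. The symbols $W$, $V$, $D_i$ refer to $P_r$. Let $z$ be an invariant functional of level $S$ on $P_s$. Define $\tau:P_{s+r}\to P_r$ by
$$\tau(f)=(z\otimes1)\sum_{w_1,\ldots,w_s\in W}f(x_1+w_1,\ldots,x_s+w_s).$$
This map is $\A$-linear and $P_r$-linear, and it lowers degrees by $S-s$. It suffices to show that its image is $D_0^SP_r=L^{(p-1)S}P_r$.

The polynomial $V$ is additive and its derivative is $D_0$, so
$$\sum_{w\in W}\frac1{Y-X-w}=\frac{D_0}{V(Y)-V(X)}.$$
Expanding in powers of $1/Y$, we see that $\sum_w(X+w)^h$ is $0$ for $0\leqslant h<p^r-1$, and is $D_0$ for $h=p^r-1$.

Since $V$ is monic, $P_{s+r}$ is spanned over $P_r$ by the elements
$$f=x_1^{h_1}\cdots x_s^{h_s}\,g\big(V(x_1),\ldots,V(x_s)\big),$$
where $0\leqslant h_j<p^r$ and $g\in P_s$ is a monomial. The last factor is fixed by the translations. By \eqref{milnor} it equals $\sum_R\St^R(g)\otimes D_0^{\deg g-|R|}D^R$, so $z\otimes1$ sends it to $z(g)D_0^{S-s}$. Thus $\tau(f)=z(g)D_0^S$ if all the $h_j$ equal $p^r-1$, and $\tau(f)=0$ otherwise.
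\end{proof}

Invariant functionals can be obtained from $\St$-fixed elements of a truncated polynomial algebra, as in Meyer and Smith \cite{ms}. We use products of Moore determinants, and observe that those divisible by $L$ also give functionals on Thom modules.

\begin{lem}\label{moore}
Let $r\geqslant1$ and let $q$ be a power of $p$. Let $e_1,\ldots,e_r,h$ be integers with $0\leqslant e_j\leqslant p-1$ and $0\leqslant h\leqslant\sum_j(p-1-e_j)$. Put
$$M=rp^r-\sum_{j=1}^r(e_1+\cdots+e_j)p^{j-1}-hp^{r-1}.$$

{\rm i)} $P_r$ has a generator at level $qM$.

{\rm ii)} Let $K,B$ be integers with $K\geqslant e_1\geqslant1$ and $q(K-e_1+1)\leqslant B\leqslant qK$. Then $L^BP_r$ has a generator at level $q(M+K\deg L)$.
\end{lem}

\begin{proof}
For $1\leqslant j\leqslant r$, let $L_j=\det(x_s^{p^{j+t-2}})_{1\leqslant s,t\leqslant r-j+1}$. Thus $L_1=L$ and $\deg L_j=p^{j-1}+\cdots+p^{r-1}$. Order monomials lexicographically, with $x_r>\cdots>x_1$. In the leading monomial of $\prod_jL_j^{e_j}$, the exponent of $x_s$ is $\sum_{j\leqslant r-s+1}e_jp^{j+s-2}$. This number is less than $p^r$, and its digit at $p^{r-1}$ is $e_{r-s+1}$. Choose integers $h_s$ with sum $h$ and $0\leqslant h_s\leqslant p-1-e_{r-s+1}$, and put
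$$G=L_2^{e_2}\cdots L_r^{e_r}\prod_sx_s^{h_sp^{r-1}}.$$
Then $(L^{e_1}G)^q$ has degree $q(rp^r-M)$. Its leading monomial shows that it is non-zero in
$$\bar P=P_r/(x_1^{qp^r},\ldots,x_r^{qp^r}).$$

In $\bar P$, the operator $\St$ fixes each $x_s^{qp^{r-1}}$. It acts on the matrix defining $L_j^q$ by a unitriangular transformation. So it fixes $L^q$ and $G^q$. Let $I(f)$ be the coefficient of $(x_1\cdots x_r)^{qp^r-1}$ in $f\in\bar P$. We have $I\circ\St=I$, because $\binom{qp^r-1-i(p-1)}{i}\equiv0$ for $0<i<qp^r$, by \eqref{binom} and Lucas's theorem. Hence $f\mapsto I\big((L^{e_1}G)^qf\big)$ is an invariant functional of level $qM$. This proves i).

For ii), put $K_0=K-e_1+1$ and define $z$ on $L^{qK_0}P_r$ by
$$z(L^{qK_0}f)=I(L^qG^qf).$$
Write $\St(L^q)=L^q\Delta$ with $\Delta\in P_r$. In $\bar P$ we have $L^q\Delta=L^q$. Therefore
$$z\big(\St(L^{qK_0}f)\big)=I\big(L^qG^q\Delta^{K_0}\St(f)\big)=I\big(\St(L^qG^qf)\big)=z(L^{qK_0}f).$$
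Moreover $z(L^{qK}f)=I\big((L^{e_1}G)^qf\big)$. So $z$ has level $q(M+K\deg L)$ and is non-zero on $L^{qK}P_r$. Since $L^{qK}P_r\subset L^BP_r\subset L^{qK_0}P_r$, its restriction to $L^BP_r$ is the required functional.
\end{proof}

In particular, the case $r=1$ gives the familiar generators of $P_1$ at the levels $ap^i$, where $1\leqslant a\leqslant p-1$.

\begin{prop}\label{sufficient}
If $\mu_p(N)\leqslant k\leqslant N$, then $P_k$ has a generator at level $N$.
\end{prop}

\begin{proof}
We use the strict reading. For a free position $i$, let $s(i)$ be the number of active positions below $i$. We prove by induction that
\begin{equation}\label{prefix}
P_{s(i)}\ \text{ has a generator at level }\ a_0+a_1p+\cdots+a_ip^i.
\end{equation}
This is trivial for $i=-1$. Assume it for $i$, and put $q=p^{i+1}$ and $S=q\rho_i$. Let $i+r+1$ be the next free position, and let $a$ be its digit. If $a=0$, we tensor with generators of $P_1$, one for each of the $r$ active digits.

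Suppose that $a\ne0$. Then $r\geqslant1$ and $1\leqslant a\leqslant c$, where $c=c_{i+r}$. Put $K=a_i+1$ if $i+1$ is falling, and $K=0$ otherwise. Define $h=p(c-a)$ and
\begin{align*}
e_1&=K-a_{i+1}+p(1-\eps_{i+1}),\\
e_j&=a_{i+j-1}+\eps_{i+j-1}-1-a_{i+j}+p(1-\eps_{i+j})\qquad(2\leqslant j\leqslant r).
\end{align*}
The definition of a falling position shows that $0\leqslant e_j\leqslant p-1$. Let $\beta_j$ be the number of positions among $i+1,\ldots,i+j$ which are not falling. Then $c=r-\beta_r$ and
$$e_1+\cdots+e_j=K+p\beta_j-\beta_{j-1}-a_{i+j}.$$
Using \eqref{strict} and $K\leqslant p$, we get
$$\sum_j(p-1-e_j)=(p-1)c-K+(a_{i+r}-1+\eps_{i+r})\geqslant pc-K\geqslant h.$$
So Lemma \ref{moore} applies. The sum defining $M$ telescopes, and we find
$$M':=M+K\deg L=\sum_{j=1}^ra_{i+j}p^{j-1}+ap^r.$$
We need a generator of $P_{s(i)+r}$ at level $S+qM'$. If $K=0$, it is obtained from Lemma \ref{moore} i) by a tensor product.

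Let $K=a_i+1$, so that $a_i>a_{i+1}\geqslant1$. By \eqref{rho2} and induction, any position $t\geqslant0$ with $a_t<a_{t-1}+\eps_{t-1}$ satisfies $\rho_t<\rho_{t-1}$. This applies to $t=i$, by \eqref{strict} and $0<a_i\leqslant c_{i-1}$. Hence
$$B:=(p-1)S=q(a_i+\rho_{i-1}-\rho_i)$$
lies between $qa_i$ and $qK$. Also $K-e_1+1=a_{i+1}+1\leqslant a_i$. By Lemma \ref{moore} ii), the module $L^BP_r$ has a generator at level $qM'$. Lemma \ref{trace} now completes the proof of \eqref{prefix}.

Let $\nu$ be the number of non-zero digits of $N$. Suppose that $\mu_p(N)\leqslant k\leqslant\nu$. Choose a free position $i$ such that exactly $\nu-k$ free positions up to $i$ carry a non-zero digit. Use \eqref{prefix}, and one further variable for each non-zero digit above $i$. This gives a generator in $k$ variables.

Finally, suppose that $\nu<k\leqslant N$. Every number $ap^i>1$ with $1\leqslant a\leqslant p-1$ is a sum of two numbers of the same form. So $N$ is a sum of exactly $k$ such numbers, and we take a tensor product of generators of $P_1$.
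\end{proof}

\begin{proof}[Proof of Main Theorem]
Part ii) is Proposition \ref{sufficient}. Part iii) follows from it, Proposition \ref{necessary} and Lemma \ref{digits} i). The bound in i) follows from Proposition \ref{necessary} and Lemma \ref{digits} ii).

To see that the bound is attained, write $k=2t+u$ with $u\in\{0,1\}$, and take
$$N=(2+p+p^2)\sum_{0\leqslant j<t}p^{3j}+up^{3t}.$$
This number has $3t+u=\lfloor 3k/2\rfloor$ non-zero digits. In each group $2,1,1$, the second position is falling and the third is free. So $\mu_p(N)=k$, and ii) applies.
\end{proof}

\begin{rem}\label{example}
The converse of ii) is false for some non-regular $N$. In Lemma \ref{moore} i), take $r=p+2$, $q=1$, $e_1=p-2$, and all the other parameters zero. Then $P_{p+2}$ has a generator at level
$$N=2+p+p^2+\cdots+p^{p+3},$$
whereas $\mu_p(N)=p+3$. In general, the least $k$ for which $P_k$ has a generator at level $N$ lies between $\mu_p^-(N)$ and $\mu_p(N)$. We have no formula for it when these two numbers differ.
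\end{rem}

The results also apply to the cohomology $\Lambda(u_1,\ldots,u_k)\otimes P_k$ of an elementary abelian $p$-group, over the full Steenrod algebra. Over $\A$ it is a direct sum of shifted copies of $P_k$, and its part of top exterior degree is a quotient on which the Bockstein vanishes. So it needs a generator of polynomial degree $n$ exactly when $(QP_k)_n\ne0$.

The next corollary replaces the quadratic bound of \cite{cr2} by a linear one. The digit sum $k(p-1)$ occurs, for $N=p^k-1$.

\begin{corl}
If $(QP_k)_n\ne0$, then $\alpha_p(n+k)\leqslant kp-1$.
\end{corl}

\begin{proof}
In the weak reading there are at most $k$ active positions, and the first is not falling. The sum of the digits at free positions is at most the number of falling positions. Hence $\alpha_p(n+k)\leqslant k(p-1)+k-1$.
\end{proof}

Finally, we recover the degrees of the two-variable case \cite{cr1,cr3}, and obtain those of the three-variable case apart from one family. Strings of digits are written from the lowest position upwards.

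\begin{corl}\

{\rm i)} For $N\geqslant 2$, we have $(QP_2)_{N-2}\ne0$ if and only if $N$ has at most two non-zero digits, or $N=p^s(a+bp+p^2)$ with $p>a>b\geqslant1$.

{\rm ii)} Let $N\geqslant 3$ not be of the form $p^s(a+ap+ap^2+p^3)$ with $1\leqslant a<p$. Then $(QP_3)_{N-3}\ne0$ if and only if $N$ has at most three non-zero digits, or it has exactly four and contains one of the following strings of consecutive non-zero digits:
$$(a,b,1)\ \text{ or }\ (a,b,c,1)\ \text{ with } a>b,\qquad (a,b,c,2)\ \text{ with } a>b\geqslant c\geqslant2.$$
\end{corl}

\begin{proof}
Let $k=2$ or $3$. The listed numbers satisfy $\mu_p(N)\leqslant k$.

Conversely, suppose that $\mu_p^-(N)\leqslant k$ and that $N$ has more than $k$ non-zero digits. By Lemma \ref{digits}, it has $k+1$ of them, and exactly one is free in the weak reading. This digit follows a maximal active run $(a,b)$ or $(a,b,c)$. The first position of the run is not falling. The second is falling if and only if $a>b$, and the third if and only if $c<b$ or $c=b\leqslant a$. The free digit is at most the number of falling positions. This leaves the listed strings and $(a,a,a,1)$.
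\end{proof}

\end{document}
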